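\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{keylemma}{Key lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{On non-scattering polyhedra in the acoustic transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scattering for the equation $\nabla\cdot a\nabla u+k^2nu=0$ in $\R^d$, $d\ge3$,
when the leading coefficient $a$ jumps across the boundary of a polyhedron. Such a body
can be invisible to some waves in spite of its corners. We prove that a vertex near which
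the material is homogeneous, or sufficiently close to homogeneous, scatters every incident
wave at every wave number, unless the wave speeds inside and outside agree there. Nothing
is assumed about the angles, about convexity, or about the order to which the wave vanishes.
We then find all non-scattering homogeneous polyhedra, together with their wave numbers and
waves. They are described by affine Weyl groups.

\medskip
\noindent AMS: 35P25, 35R30, 20F55

\medskip
\noindent Key words: Corner scattering, non-scattering wave, transmission problem,
reflection group, enclosure method
\end{abstract}

\section{Introduction}

This paper takes an idea from Ikehata's work \cite{I1} on the inverse conductivity problem
and applies it to the question of which penetrable bodies can be invisible to a wave.
Let $D\subset\R^d$ be a bounded Lipschitz domain such that $\R^d\setminus\overline D$ is
connected. Let $a$ and $n$ be real bounded measurable functions with $\inf a>0$ and $a=n=1$
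outside $D$, and let $k>0$. An \emph{incident wave} is a solution $u^i\not\equiv0$ of the
Helmholtz equation $(\Delta+k^2)u^i=0$ in a connected open neighbourhood of $\overline D$.
In this neighbourhood the total field $u=u^i+u^s$ satisfies
\begin{equation}\label{eq}
\nabla\cdot a\nabla u+k^2nu=0 .
\end{equation}
Here $u^s\in H^1_{\rm loc}(\R^d)$ solves the Helmholtz equation outside $\overline D$ and obeys
the Sommerfeld radiation condition. In acoustics $1/a$ is the density and $\sqrt{a/n}$ is the
speed of sound. If $u^s=0$ outside $D$, or equivalently if the far-field pattern vanishes,
we say that $u^i$ is \emph{not scattered} and call $k$ a \emph{non-scattering wave number}.

The following problem goes back to Bl{\aa}sten--P\"aiv\"arinta--Sylvester \cite{BPS}.

\medskip
\noindent{\bf Corner problem}

\noindent Assume that $D$ has a corner. Is every incident wave scattered?
\medskip

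For $a\equiv1$ and a jump in $n$ the answer is yes. This was proved in \cite{BPS} for
rectangular corners and by P\"aiv\"arinta--Salo--Vesalainen \cite{PSV} for convex planar
corners. Elschner--Hu \cite{EH1,EH2} proved it for all corners in $\R^2$ and all edges
in $\R^3$.

Less is known when $a$ jumps. Cakoni--Xiao \cite{CX} studied this case in the plane; see
also Xiao \cite{X}. They had to exclude a class of incident waves, and they left open both
the question of these waves and the case of higher dimensions. Hu--Li--Zou \cite{HLZ}
treated a planar right angle. The free boundary methods of Cakoni--Vogelius--Xiao \cite{CVX}
and Kow--Salo--Shahgholian \cite{KSS1} require a non-degeneracy condition on the wave at
the singular point. The later paper \cite{KSS2} treats corners and edges under a
restriction on the angle together with further hypotheses. A recent survey is \cite{CV}.

Some restriction is unavoidable. If $a=n$ is constant in $D$, then a square fails to scatter
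its own Dirichlet and Neumann eigenfunctions \cite{CVX}. For the same coefficients,
Chesnel--Haddar--Li--Xiao \cite{CHLX} obtained many non-scattering polygons and polyhedra
by reflection. These results leave the following problem, which to our knowledge has remained
open.

\medskip
\noindent{\bf Classification problem}

\noindent Assume that $D$ is a polyhedron in which $a\ne1$ and $n$ are constant. Find all $D$,
$a$, $n$, $k$ and $u^i$ such that $u^i$ is not scattered.
\medskip

We solve this problem, and the corner problem for polyhedral vertices, in every dimension
$d\ge3$. From now on $d\ge3$ and $D$ is a \emph{polyhedron}, that is, a domain as above whose
boundary lies in finitely many hyperplanes. It need not be convex. We call $x_0\in\partial D$
a \emph{vertex} if it belongs to three faces with linearly independent normals.

\begin{theorem}\label{T1}
Let $x_0$ be a vertex of $D$. Assume that, as $x\to x_0$ in $D$,
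\begin{equation}\label{hyp}
a(x)=a_0+o(|x-x_0|^2),\quad n(x)=n_0+o(1),\qquad a_0\ne1,\quad n_0\ne a_0 .
\end{equation}
Let $u$ be an $H^1$ solution of \eqref{eq} in a ball $B$ centred at $x_0$. If $v$ solves the
Helmholtz equation in $B$ and $v=u$ in $B\setminus\overline D$, then $v=0$.
In particular, every incident wave is scattered, for every $k>0$.
\end{theorem}

\begin{remark}
The condition $n_0\ne a_0$ says that the wave speed jumps at $x_0$. The examples above show
that it is necessary. Nor can $o(|x-x_0|^2)$ be replaced by $O(|x-x_0|^2)$. Indeed, let $D$
coincide near $x_0=0$ with an octant of $\R^3$, let $j_2$ be the spherical Bessel function,
and put
\[
u=v=j_2(k|x|)\frac{x_1^2-x_2^2}{|x|^2},\qquad
a=a_0-|x|^2,\quad n=a+\frac{2|x|\,j_2'(k|x|)}{k\,j_2(k|x|)}\quad\text{in } D .
\]
The normal derivative of $v$ vanishes on the faces, so \eqref{eq} holds near $0$.
But $n_0=a_0+4/k^2$.
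\end{remark}

The classification is expressed through the following group.

\begin{definition}[Reflection group of $D$]
Let $\Gamma$ be the closure of the group of isometries generated by the reflections in the
hyperplanes containing the faces of $D$. Let $T\subset\R^d$ be its subgroup of translations,
and set
\[
T^*=\{\xi\in\R^d\mid \xi\cdot t\in2\pi\mathbb Z\ \text{ for all }t\in T\}.
\]
Divide the faces into as many classes as possible so that faces in different classes are
perpendicular. Let $E_i$ be the span of the normals in the $i$-th class. Then
$\R^d=E_1\oplus\dots\oplus E_s$ and $\Gamma=\Gamma_1\times\dots\times\Gamma_s$, where
$\Gamma_i$ acts on $E_i$. We call the $\Gamma_i$ the \emph{components} of $\Gamma$.
\end{definition}

\begin{theorem}\label{T2}
Assume that $a\ne1$ and $n$ are constant in $D$.
\begin{enumerate}
\item[\rm(i)] An incident wave is not scattered if and only if $n=a$ and the wave extends to
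a solution of the Helmholtz equation in $\R^d$ that is invariant under all orientation
preserving elements of $\Gamma$.
\item[\rm(ii)] If $n=a$, the set of non-scattering wave numbers is
$\{|\xi|\mid\xi\in T^*,\ \xi\ne0\}$. Every wave that is not scattered is a finite linear
combination of plane waves $e^{i\xi\cdot x}$ with $\xi\in T^*$.
\item[\rm(iii)] $T^*\ne\{0\}$ if and only if some component of $\Gamma$ is discrete. Such a
component is an affine Weyl group.
\end{enumerate}
\end{theorem}

\begin{remark}
Herglotz waves tend to zero at infinity, so none of them is a finite sum of plane waves.
Hence the far-field operator of a homogeneous polyhedron with $a\neq1$ is injective for every
$k>0$. When $n=a$, every right prism has non-scattering wave numbers. Among the five regular
solids only the cube can have any, because the angles $\theta$ between mirrors of an affine
Weyl group satisfy $4\cos^2\theta\in\mathbb Z$.
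\end{remark}

Theorem \ref{T1} also gives a formula of the kind found in \cite{I1}. Let $\Omega$ be a ball
containing $\overline D$. For a unit vector $\omega$ and $\tau>0$ set
\[
I_\omega(\tau)=\max_{\omega^\perp}
\Big|\int_{\partial\Omega}(\varphi\,\partial_\nu u-u\,\partial_\nu\varphi)\,dS\Big|,
\qquad \varphi(x)=e^{x\cdot(\tau\omega+i\sqrt{\tau^2+k^2}\,\omega^\perp)},
\]
where $\omega^\perp$ runs over the unit vectors perpendicular to $\omega$.

\begin{corollary}\label{C1}
Assume that \eqref{hyp} holds at each extreme point of the convex hull of $\overline D$, with
constants that may depend on the point. Let $u^i$ be any incident wave defined in $\R^d$. Then
for every unit vector $\omega$
\[
\limsup_{\tau\to\infty}\frac{\log I_\omega(\tau)}{\tau}=\sup_{x\in D}x\cdot\omega .
\]
\end{corollary}

For the enclosure method in a planar transmission problem see \cite{I2}. The passage from
Theorem \ref{T1} to the corollary is a Paley--Wiener argument in the spirit of
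Kusiak--Sylvester \cite{KS}.

These results rest on the following statement about polynomials. Here ``even'' and ``odd''
refer to reflection in a hyperplane.

\begin{keylemma}
Let $H_1,H_2,H_3$ be hyperplanes through $0$ with linearly independent unit normals
$\nu_1,\nu_2,\nu_3$. Let $W$ be a homogeneous polynomial such that $P=\Delta W$ is harmonic.
Assume that one of the following holds:
\begin{enumerate}
\item[$(+)$] for $j=1,2,3$, $P$ is even with respect to $H_j$ and $W=0$ on $H_j$;
\item[$(-)$] for $j=1,2,3$, $P$ is odd with respect to $H_j$ and $\partial_{\nu_j}W=0$ on $H_j$.
\end{enumerate}
Then $P=0$.
\end{keylemma}

The idea that we borrow is that of Lemma 4.1 in \cite{I1}, which builds on Friedman--Isakov
\cite{FI}. If a vertex leaves no trace in the data, then the solution continues across it,
the jump in the leading coefficient forces a symmetry on the continuation, and the symmetry
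leads to a contradiction. When $n=a$ the symmetry is exact, as it is in \cite{I1}, and this
gives Theorem \ref{T2}. When the speeds differ, only the first Taylor term $P$ is known to be
symmetric. The contradiction then has to come from the term $W$ two degrees higher
(see Proposition \ref{P21}). The difficult case is that of three planes which generate the
symmetry group of a regular solid, for then there are symmetric $P$ of arbitrarily high degree.
We treat all degrees at once by averaging over the complex vectors $\omega+i\omega^\perp$.
This reduces the problem to three equations for one $3\times3$ matrix (see Lemma \ref{L43}),
and we show that they have no solution.

The key lemma is false for two hyperplanes, as $W=(\nu_1\cdot x)(\nu_2\cdot x)$ shows.
Accordingly, we do not solve the classification problem for polygons in the plane.

\section{Preliminaries}

\subsection{Notation}

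We write $B_r=\{|x|<r\}$ and denote by $\nu$ the outward unit normal. If $f$ is analytic near
$0$, then $f_l$ is the homogeneous part of degree $l$ of its Taylor series.

Near a boundary point $x_0$ the set $D$ coincides with $x_0+C$, where $C$ is an open cone.
We put $C_r=C\cap B_r$. Since $D$ is Lipschitz, both $C_r$ and $B_r\setminus\overline C$ are
connected. If the normals of the faces through $x_0$ are all perpendicular to a vector
$e\ne0$, then $C$ is invariant under translation along $e$. Hence every extreme point of the
convex hull of $\overline D$ is a vertex.

\subsection{Expansion about a vertex that is not seen}

Let $u$ and $v$ be as in Theorem \ref{T1}, with $x_0=0$. Suppose that $v\not\equiv0$, and let
$m\ge0$ be its order of vanishing at $0$. Let $H_1,H_2,\dots$ be the hyperplanes of the faces
of $C$, with unit normals $\nu_1,\nu_2,\dots$. The Cauchy--Kovalevskaya theorem gives an
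analytic function $w$ near $0$ such that
\[
a_0\Delta w+k^2n_0w=0,\qquad w=v,\quad a_0\partial_{\nu_1}w=\partial_{\nu_1}v\quad\text{on }H_1 .
\]
All derivatives of $w$ of order less than $m$ vanish at $0$, by induction on the number of
normal derivatives. Set
\[
U=w-v,\qquad V=a_0w-v .
\]
By construction $U=\partial_{\nu_1}V=0$ on $H_1$. The next proposition carries these conditions
to the other faces. Power series at a corner were used in \cite{EH1}, and the combinations $U$
and $V$ appear in \cite{CHLX} for $n=a$.

\begin{proposition}\label{P21}
For all $l\le m+2$ and all $j$ we have $U_l=\partial_{\nu_j}V_l=0$ on $H_j$.
\end{proposition}

\begin{proof}
Put $z=w-u$ in $C_r$, with $r$ small. Then $z=U$ on $\partial C\cap B_r$. Let $\psi\in H^1$
have compact support in $B_r$. Since $u=v$ outside $C$, the equations for $u$ and $v$ give
\[
\int_C(a\nabla u\cdot\nabla\psi-k^2nu\psi)=\int_C(\nabla v\cdot\nabla\psi-k^2v\psi)
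=\int_{\partial C}\psi\,\partial_\nu v .
\]
Together with Green's formula for $w$ this yields
\begin{equation}\label{weak}
\int_C(a\nabla z\cdot\nabla\psi-k^2nz\psi)=\int_{\partial C}\psi\,\partial_\nu V
+\int_C\{(a-a_0)\nabla w\cdot\nabla\psi-k^2(n-n_0)w\psi\}.
\end{equation}

Suppose that the assertion fails, and let $l\le m+2$ be the first degree at which it does.
For small $\rho>0$ set
\[
z^\rho(x)=\rho^{-l}z(\rho x),\qquad U^\rho=\sum_{i\ge l}\rho^{i-l}U_i,\qquad
V^\rho=\sum_{i\ge l}\rho^{i-l}V_i .
\]
Then $U^\rho\to U_l$ and $V^\rho\to V_l$ in $C^1(\overline{B_2})$ as $\rho\to0$. By the choice
of $l$ we have $z^\rho=U^\rho$ on $\partial C\cap B_2$, and \eqref{weak} becomes
\begin{equation}\label{scaled}
\int_C\{a(\rho x)\nabla z^\rho\cdot\nabla\psi-\rho^2k^2n(\rho x)z^\rho\psi\}
=\int_{\partial C}\psi\,\partial_\nu V^\rho+\int_C(F^\rho\cdot\nabla\psi+f^\rho\psi)
\end{equation}
for $\psi$ supported in $B_2$. By \eqref{hyp}, the functions $F^\rho$ and $f^\rho$ are
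$o(\rho^{m+2-l})$ in $L^\infty(C_2)$, so they tend to zero. Take
$\psi=\chi^2\overline{(z^\rho-U^\rho)}$, extended by zero, where $\chi\in C_0^\infty(B_2)$ is
real and equals $1$ on $B_1$. With $N(\rho)=\|z^\rho\|_{L^2(C_1)}$ we obtain
\begin{equation}\label{cacc}
\|z^\rho\|_{H^1(C_1)}\le c\,(\|z^\rho\|_{L^2(C_2)}+1)=c\,(2^{l+d/2}N(2\rho)+1),
\end{equation}
where $c$ does not depend on $\rho$.

Let $\rho$ run through the small numbers of the form $2^{-i}$. If $N(\rho)$ stays bounded, put
$t_\rho=1$ and $\theta=1$. Otherwise keep only a subsequence along which $N(\rho)\to\infty$
and $N(2\rho)\le N(\rho)$, and put $t_\rho=N(\rho)$ and $\theta=0$. By \eqref{cacc}, a
subsequence of $z^\rho/t_\rho$ converges to some $Z$, weakly in $H^1(C_1)$ and strongly in
$L^2(C_1)$. By \eqref{scaled}, $Z$ is a weak solution of
\[
\Delta Z=0\ \text{ in }C_1,\qquad Z=\theta U_l,\quad a_0\partial_\nu Z=\theta\,\partial_\nu V_l
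\ \text{ on }\partial C\cap B_1 .
\]
These Cauchy data vanish on the face lying in $H_1$. Since $C_1$ is connected, $Z=0$.
If $\theta=1$, this contradicts the choice of $l$. If $\theta=0$, it contradicts
$\|Z\|_{L^2(C_1)}=1$.
\end{proof}

\section{Symmetry of a wave that is not scattered}

In this section we derive the main results from the key lemma.

\subsection{Different speeds: proof of Theorem \ref{T1}}

Suppose that $v\not\equiv0$ and use the notation of Section 2.2. By \eqref{hyp},
\[
\delta=\frac{k^2(n_0-a_0)}{a_0(a_0-1)}
\]
is defined and non-zero. Since $V-U=(a_0-1)w$, we have
\begin{equation}\label{system}
\Delta U=(\delta-k^2)U-\delta V,\qquad \Delta V=a_0\delta\,U-(k^2+a_0\delta)V .
\end{equation}
Neither $U$ nor $V$ has terms of degree less than $m$, so $U_m$ and $V_m$ are harmonic. By
Proposition \ref{P21} and the reflection principle, $U_m$ is odd and $V_m$ is even with respect
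to every $H_j$. Define
\[
W_+=-\frac1\delta\Big(U_{m+2}-\frac{\delta-k^2}{2d+4m}|x|^2U_m\Big),\qquad
W_-=\frac1{a_0\delta}\Big(V_{m+2}+\frac{k^2+a_0\delta}{2d+4m}|x|^2V_m\Big).
\]
A harmonic polynomial $P$, homogeneous of degree $m$, satisfies $\Delta(|x|^2P)=(2d+4m)P$.
Hence \eqref{system} gives $\Delta W_+=V_m$ and $\Delta W_-=U_m$. By Proposition \ref{P21},
$W_+=0$ and $\partial_{\nu_j}W_-=0$ on every $H_j$. Three of the $\nu_j$ are linearly
independent, so the key lemma gives $U_m=V_m=0$. But $V_m-a_0U_m=(a_0-1)v_m\ne0$. This
contradiction proves that $v=0$.

If an incident wave were not scattered, we could take $v=u^i$ and conclude that
$u^i\equiv0$. \hfill$\Box$

\subsection{Equal speeds: proof of Theorem \ref{T2}}

\begin{proposition}\label{P31}
Let $n=a\ne1$ be constant in $D$. An incident wave $v$ is not scattered if and only if it
extends to a solution in $\R^d$ that is invariant under the orientation preserving elements
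of $\Gamma$.
\end{proposition}

\begin{proof}
Assume that $v$ is not scattered. Let $x_0\in\partial D$, and let $R$ be the reflection in any
face through $x_0$. Near $x_0$ the function
\begin{equation}\label{inside}
\tfrac12(v+v\circ R)+\tfrac1{2a}(v-v\circ R)
\end{equation}
solves the Helmholtz equation and has the same Cauchy data as $u|_D$ on that face. It therefore
equals $u$ in $D$ near $x_0$. Hence the functions $U=u-v$ and $V=au-v$ in $D$ are smooth up to
the boundary. Near $x_0$ they have analytic continuations that are odd and even, respectively,
under $R$.

Let $f$ be $U$ or $V$, and let $\nabla^jf$ be the full tensor of its derivatives of order $j$.
The function $|\nabla^jf|^2$ is locally even with respect to each face, so its normal
derivative vanishes. We integrate
$\frac12\Delta|\nabla^jf|^2=|\nabla^{j+1}f|^2-k^2|\nabla^jf|^2$ over $D$ and find
\[
\|\nabla^jf\|_{L^2(D)}=k^j\|f\|_{L^2(D)},\qquad j=0,1,\dots
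\]
(For $j=2$ this is a familiar identity on polyhedra; compare \cite{G}.) By Sobolev's inequality,
$|\partial^\alpha f|\le c\,k^{|\alpha|}$ at a fixed point of $D$. So the Taylor series of $f$
at that point converges in $\R^d$, and it represents $f$ in the connected set $D$. The
extensions of $U$ and $V$ are odd and even, respectively, with respect to every face. Thus
$v=(V-aU)/(a-1)$ has the required extension.

Conversely, let $v$ have this invariance. Then $v\circ R$ is the same function for all face
reflections $R$. Define $u$ by \eqref{inside} in $D$ and by $u=v$ outside $D$. This function
satisfies the transmission conditions on every face, so $v$ is not scattered.
\end{proof}

\begin{proposition}\label{P32}
If the component $\Gamma_i$ is discrete, it is an affine Weyl group. Otherwise it contains all
translations of $E_i$.
\end{proposition}

\begin{proof}
A subspace invariant under a linear reflection either contains the normal or is perpendicular
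to it. Hence the linear parts of $\Gamma_i$ act irreducibly on $E_i$. Moreover $\Gamma_i$ has
no fixed point $p\in E_i$. Otherwise, with $\pi_i$ the projection onto $E_i$, the vector field
$\pi_ix-p$ would be tangent to all faces of $D$, although its divergence is positive.

An infinite discrete irreducible group generated by Euclidean reflections is an affine Weyl
group. In particular, it is the semidirect product of a lattice of full rank and a finite group
$G_i$ that fixes a point \cite[Ch.~V, \S3 and Ch.~VI, \S2]{B}. This settles the discrete case.

If $\Gamma_i$ is not discrete, its Lie algebra is a non-zero space of vector fields
$X(x)=Lx+c$ with $L$ skew-symmetric. Suppose that it contains no non-zero constant field.
Then $\tr(L^TL)$ defines an inner product on it which is invariant under $\Gamma_i$. For an
orthonormal basis $(X_l)$, the function $\sum_l|X_l(x)|^2$ is invariant under $\Gamma_i$.
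By irreducibility its quadratic part is a positive multiple of $|x|^2$. Its unique minimum
point is then fixed by $\Gamma_i$, which is impossible. So the Lie algebra contains a non-zero
constant field, and by irreducibility it contains all of them.
\end{proof}

Since $D$ has a vertex, part (i) of Theorem \ref{T2} follows from Theorem \ref{T1} and
Proposition \ref{P31}. By Proposition \ref{P32}, $\R^d/T$ is compact and $T^*$ is the direct
sum of the dual lattices of the discrete components. This gives (iii).

A wave that is not scattered is invariant under $T$. It therefore has a Fourier series with
frequencies in $T^*$, and only the finitely many frequencies with $|\xi|=k$ can occur.
Conversely, let $0\ne\xi\in T^*$. Choose the origin so that the finite groups $G_i$ of the
discrete components are linear, and put
\[
v(x)=\sum_{g\in\prod G_i}e^{i\xi\cdot gx}.
\]
Then $v(0)\ne0$, $v$ is invariant under $\Gamma$, and $(\Delta+|\xi|^2)v=0$. This proves (ii).
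\hfill$\Box$

\subsection{Proof of Corollary \ref{C1}}

Put $h=\sup_{x\in D}x\cdot\omega$. For small $\eta>0$ let $\chi$ be a smooth function that
vanishes near $\overline D$ and equals $1$ at distance at least $\eta$ from $D$. Then
$f=(\Delta+k^2)(\chi u^s)$ is smooth and has compact support. By Green's formula, the integral
in the definition of $I_\omega$ equals
\[
F(\zeta)=\int f(x)e^{x\cdot\zeta}dx,\qquad \zeta=\tau\omega+i\sqrt{\tau^2+k^2}\,\omega^\perp .
\]
Hence the upper limit is at most $h+\eta$, and so at most $h$.

Write $x=x'+y\omega$ with $x'\perp\omega$. For $\kappa\perp\omega$ let
$\lambda=\sqrt{|\kappa|^2-k^2}$, with $\lambda=-i\sqrt{k^2-|\kappa|^2}$ when $|\kappa|<k$.
The plane wave representation of the outgoing fundamental solution gives
\[
u^s(x)=-\frac1{(2\pi)^{d-1}}\int_{\kappa\perp\omega}
e^{i\kappa\cdot x'-\lambda y}\,F(\lambda\omega-i\kappa)\,\frac{d\kappa}{2\lambda},
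\qquad y>h+\eta .
\]
Suppose that the upper limit is less than some $h'<h$. Then this integral defines a solution of
the Helmholtz equation in $\{y>h'\}$ that equals $u^s$ in $\{y>h\}$. The hyperplane $\{y=h\}$
contains an extreme point $x_0$ of the convex hull of $\overline D$. For a small ball $B$ about
$x_0$, the set $B\setminus\overline D$ is connected, so $u$ continues from it to $B$. By
Theorem \ref{T1} and unique continuation, $u=0$ outside $D$. Then $u^i$ is an entire solution
that satisfies the radiation condition. Hence $u^i\equiv0$, which is excluded. \hfill$\Box$

\section{Proof of the key lemma}

Let $\eps=\pm1$ be the sign of the case under consideration, and let $R_j$ be the reflection in
$H_j$. For a unit vector $\nu$ write $y=\nu\cdot x$. Let $S_\nu f$ be the primitive of $f$ in
the direction $\nu$ that vanishes on $\{y=0\}$. Define
\[
K_\nu f=y\,S_\nu f\quad(\eps=1),\qquad K_\nu f=S_\nu(yf)\quad(\eps=-1).
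\]
This operator commutes with every reflection whose normal is perpendicular to $\nu$.

Since $P$ is harmonic and $P\circ R_j=\eps P$, differentiation gives $\Delta K_{\nu_j}P=2P$.
The polynomial $W+\eps W\circ R_j$ has the same Laplacian, and both have zero Cauchy data
on $H_j$. Therefore
\begin{equation}\label{main}
P\circ R_j=\eps P,\qquad W+\eps\,W\circ R_j=K_{\nu_j}P,\qquad j=1,2,3 .
\end{equation}
We show that \eqref{main} is impossible for a homogeneous harmonic polynomial $P\ne0$ and a
homogeneous polynomial $W$.

It suffices to do so for $d=3$. Indeed, write $x=(x',x'')$ with $x'$ in the span of the $\nu_j$.
Let $\mu$ be the lowest degree in $x'$ that occurs in $P$. The part of $P$ of degree $\mu$ in
$x'$ is harmonic in $x'$. It satisfies \eqref{main} together with the part of $W$ of degree
$\mu+2$ in $x'$. We fix $x''$ so that this part of $P$ is not identically zero. Taking real or
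imaginary parts, we may also assume that $P$ and $W$ are real.

So let $d=3$, suppose that \eqref{main} holds with $P\ne0$, and let $G\subset O(3)$ be the
group generated by $R_1,R_2,R_3$. We shall twice use the fact that no quadratic form $q$
satisfies
\begin{equation}\label{quad}
q+q\circ R_j=(\nu_j\cdot x)^2,\qquad j=1,2,3 .
\end{equation}
Such a form would vanish on three distinct planes, and would thus be zero.

\begin{lemma}\label{L41}
No two of the $\nu_j$ are perpendicular, and $G$ is the symmetry group of a regular
tetrahedron, a cube or a regular icosahedron.
\end{lemma}

\begin{proof}
Suppose that $\nu_1\perp\nu_2$, and choose coordinates with $\nu_1=e_1$, $\nu_2=e_2$.
By \eqref{main},
\[
2K_{e_1}P=W+\eps W\circ R_1+\eps W\circ R_2+W\circ R_1R_2=2K_{e_2}P .
\]
If $\eps=1$, this says that $x_1\partial_2F=x_2\partial_1F$ for $F=S_{e_1}S_{e_2}P$. If
$\eps=-1$, we apply $\partial_1\partial_2$ and get the same equation for $F=P$. In both cases
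$F$ is invariant under rotations about the $x_3$-axis and odd in $x_1$. So $F=0$ and $P=0$,
contrary to our assumption.

It follows that $G$ acts irreducibly. Suppose that $G$ is infinite. Then the Lie algebra of its
closure is a non-zero invariant subspace of $\mathfrak{so}(3)\cong\R^3$, so the closure contains
$SO(3)$. Thus $P$ is radial and harmonic, hence constant, and $\eps=1$. Then \eqref{main} gives
a solution of \eqref{quad}, which is impossible. So $G$ is finite, and the assertion follows
from the classification of finite reflection groups \cite[Ch.~2]{H}.
\end{proof}

We recall the invariant theory of these three groups \cite[Ch.~3]{H}. The invariant polynomials
are generated by $|x|^2$ and two homogeneous polynomials $I_1,I_2$ of degrees $(3,4)$, $(4,6)$
and $(6,10)$, respectively. Let $J=1$ if $\eps=1$. If $\eps=-1$, let $J$ be the product of the
linear forms that define the mirrors of $G$. Then the polynomials with $f\circ R_j=\eps f$ for
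$j=1,2,3$ are exactly the products of $J$ with invariants.

In each case $\deg I_1<\deg I_2<2\deg I_1$. Consequently
\begin{equation}\label{deg}
\text{every invariant of degree $\deg I_i$ is a constant multiple of $I_i$ modulo $|x|^2$.}
\end{equation}
Thus any invariant of that degree which is not divisible by $|x|^2$ can serve as $I_i$. We use
the classical products of real linear forms. Put $\gamma=(1+\sqrt5)/2$. In suitable coordinates
they are as follows, all signs being independent.

\begin{itemize}
\item \emph{Tetrahedron.} The mirror normals are along $e_i\pm e_j$, $i<j$. We take
$I_1=x_1x_2x_3$ and $I_2=\prod(x_1\pm x_2\pm x_3)$.
\item \emph{Cube.} The mirror normals are along $e_i$ and $e_i\pm e_j$. We take
$I_1=\prod(x_1\pm x_2\pm x_3)$ and $I_2=(x_1x_2x_3)^2$.
\item \emph{Icosahedron.} The mirror normals are the $e_i$ and the cyclic permutations of
$\frac12(1,\pm\gamma^{-1},\pm\gamma)$. We take $I_1=\prod b\cdot x$ over the six fivefold axes,
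which are the cyclic permutations of $(0,\pm1,\gamma)$. We take $I_2=\prod b\cdot x$ over the
ten threefold axes, which are $(1,\pm1,\pm1)$ and the cyclic permutations of
$(0,\gamma,\pm\gamma^{-1})$.
\end{itemize}

These products are invariant. Indeed, a reflection in $G$ permutes the factors up to sign, and
it can change the sign of a product only if its mirror is the zero set of a factor. A mirror is
such a zero set only for the polynomial $(x_1x_2x_3)^2$, which is clearly invariant. We call
$\nu_j$ \emph{regular} unless $G$ is the group of the cube and $\nu_j$ lies along a coordinate
axis.

We use the Fischer inner product $\langle f,g\rangle=(f(\partial)g)(0)$ on real polynomials.
It is invariant under $O(3)$, distinct monomials are orthogonal, and
$\langle x^\alpha,x^\alpha\rangle=\alpha!$. Since $P$ is harmonic, it is orthogonal to all
multiples of $|x|^2$. Since $\langle P,P\rangle>0$, there is a polynomial
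\[
Q=J\,I_1^{m_1}I_2^{m_2}
\]
with $\langle P,Q\rangle\ne0$. We scale $P$ and $W$ so that $\langle P,Q\rangle=1$. Up to a
constant, $Q$ is a product of linear forms $b\cdot x$ with real unit vectors $b$. Define a real
symmetric $3\times3$ matrix $A$ by
\[
\tr(AX)=\langle W,(x\cdot Xx)\,Q\rangle\qquad\text{for all symmetric matrices }X .
\]
If $p=x\cdot Xx$ is even with respect to $H_j$, then \eqref{main} gives
\begin{equation}\label{pair}
2\tr(AX)=\langle K_{\nu_j}P,\,pQ\rangle .
\end{equation}

To evaluate the right-hand side, let $M[f]$ denote the mean of $f(\omega+i\omega^\perp)$ over
all orthonormal pairs $(\omega,\omega^\perp)$ in $\R^3$, with respect to the probability measure
invariant under $O(3)$. The polynomial $|x|^2=x\cdot x$ vanishes at these complex points.

\begin{lemma}\label{L42}
Let $\nu$ and $b\ne\pm\nu$ be unit vectors, and let $t$ be the unit vector along the projection
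of $b$ onto $\nu^\perp$. For every quadratic form $p$ that is even with respect to $\nu^\perp$,
\[
M\Big[\frac{(b\cdot\nu)\,p(x)}{(\nu\cdot x)(b\cdot x)}\Big]=(b\cdot\nu)^2\{p(\nu)-p(t)\}.
\]
\end{lemma}

\begin{proof}
We have $|b\cdot(\omega+i\omega^\perp)|=|b\times\sigma|$, where $\sigma=\omega\times\omega^\perp$
is uniformly distributed on the unit sphere. So the singularities are of first order and lie at
the distinct points $\sigma=\pm b,\pm\nu$. They are therefore integrable.

For every vector $e$ we have $M[(e\cdot x)/(b\cdot x)]=e\cdot b$. This is clear for $e=b$, and
for $e\perp b$ it follows from invariance under the half-turn about $b$. The same holds with
$\nu$ in place of $b$.

The even quadratic forms are spanned by $|x|^2$, $(\nu\cdot x)^2$ and the forms
$(t\cdot x)(e\cdot x)$ with $e\perp\nu$. Write $b=c\nu+st$. For the first form both sides are
$0$, and for the second both are $c^2$. For the third we substitute $t=(b-c\nu)/s$ and obtain
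\[
\frac cs\Big(M\Big[\frac{e\cdot x}{\nu\cdot x}\Big]-c\,M\Big[\frac{e\cdot x}{b\cdot x}\Big]\Big)
=-c^2\,e\cdot t=c^2\{p(\nu)-p(t)\}.\qedhere
\]
\end{proof}

The next lemma removes the dependence on the degree of $P$.

\begin{lemma}\label{L43}
If $\nu=\nu_j$ is regular, then
\begin{equation}\label{matrix}
A+R_jAR_j=2\,\nu\otimes\nu+\sum_b(b\cdot\nu)^2(\nu\otimes\nu-t_b\otimes t_b).
\end{equation}
The sum is over the linear factors $b\cdot x$ of $Q$ with $b\ne\pm\nu$, counted with
multiplicity, and $t_b$ is the unit vector along the projection of $b$ onto $H_j$. In particular,
\begin{equation}\label{signs}
\tr A=1,\qquad \nu_j\cdot A\nu_j\ge1,\qquad e\cdot Ae\le0\quad\text{for all }e\in H_j .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=\nu\cdot x$. Testing on monomials shows that, on polynomials of parity $\eps$ in $y$,
the adjoint of $K_\nu$ is
\[
K^*f=y^{-1}\partial_\nu f\quad(\eps=1),\qquad K^*f=\partial_\nu(f/y)\quad(\eps=-1).
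\]
Let $\Pi f=|G|^{-1}\sum_{g\in G}\chi(g)f\circ g$, where $\chi=1$ if $\eps=1$ and $\chi=\det$ if
$\eps=-1$. This is an orthogonal projection, and $\Pi P=P$. Let $p=x\cdot Xx$ be even with
respect to $H_j$. By \eqref{pair},
\[
2\tr(AX)=\langle P,\Pi K^*(pQ)\rangle .
\]
The product rule gives
\[
K^*(pQ)=\frac QJ\,K^*(pJ)+\sum_{i=1}^2m_i\,\frac Q{I_i}\cdot\frac{p\,\partial_\nu I_i}{y}.
\]
The polynomial $\Pi K^*(pJ)$ is homogeneous of the same degree as $J$, so it is a constant
multiple of $J$. The average over $G$ of the polynomial $p\,\partial_\nu I_i/y$ is an invariant
of degree $\deg I_i$. By \eqref{deg}, there is therefore a number $\lambda$ such that
\[
\Pi K^*(pQ)\equiv\lambda Q\pmod{|x|^2}.
\]
It follows that $2\tr(AX)=\lambda$.

To find $\lambda$, divide the congruence by $Q$. We see that the average over $G$ of the rational
function $K^*(pQ)/Q$ equals $\lambda$ at almost every point $\omega+i\omega^\perp$. Since $\nu$
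is regular, $y$ does not divide $Q$ if $\eps=1$, and it divides $Q$ exactly once if $\eps=-1$.
Also $\partial_\nu p=2p(\nu)y$. In both cases, then,
\[
\frac{K^*(pQ)}{Q}=2p(\nu)+\sum_b\frac{(b\cdot\nu)\,p(x)}{(\nu\cdot x)(b\cdot x)} .
\]
By the invariance of $M$ and Lemma \ref{L42},
\[
2\tr(AX)=\lambda=M\Big[\frac{K^*(pQ)}Q\Big]=2p(\nu)+\sum_b(b\cdot\nu)^2\{p(\nu)-p(t_b)\}.
\]
So the two sides of \eqref{matrix} have the same trace against every symmetric $X$ that commutes
with $R_j$. Both sides are themselves such matrices, and hence they are equal.
\end{proof}

It remains to exclude the three groups.

\medskip
\noindent{\it Step 1: the tetrahedron.}
The six mirror normals form three perpendicular pairs $e_i\pm e_j$. By Lemma \ref{L41}, one of
$\nu_1,\nu_2,\nu_3$ comes from each pair. Hence each coordinate vector lies in one of the planes
$H_j$. By \eqref{signs} all diagonal entries of $A$ are non-positive, while $\tr A=1$. This is
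impossible.

\medskip
\noindent{\it Step 2: the cube.}
One of the normals lies along a coordinate axis, since otherwise $G$ would be contained in the
tetrahedral group. By Lemma \ref{L41}, after permutations and changes of sign,
\[
\nu_1=e_1,\qquad \nu_2=\frac{e_1+e_2}{\sqrt2},\qquad \nu_3=\frac{e_1+e_3}{\sqrt2}.
\]
The reflection in $\{x_2=0\}$ belongs to $G$, and $e_2$ is perpendicular to $\nu_1$ and $\nu_3$.
So $Q$, $K_{\nu_1}P$ and $K_{\nu_3}P$ all have parity $\eps$ in $x_2$. Apply \eqref{pair} with
$j=1$, $p=x_2x_3$, and with $j=3$, $p=x_2(x_1-x_3)$. The right-hand sides vanish by parity.
Hence $A_{23}=0$ and $A_{12}=A_{23}$. On the other hand $\nu_2$ is regular, and
$e=(e_1-e_2)/\sqrt2$ lies in $H_2$. So \eqref{signs} gives
\[
2A_{12}=\nu_2\cdot A\nu_2-e\cdot Ae\ge1,
\]
which contradicts $A_{12}=0$.

\medskip
\noindent{\it Step 3: the icosahedron.}
Here we use the irrationality of $\sqrt5$. Write
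\[
E(\alpha,\beta)=\operatorname{diag}\,(2\alpha,\ -\alpha+\beta\sqrt5,\ -\alpha-\beta\sqrt5).
\]
We compute the sum in \eqref{matrix} for $\nu=e_1$ from the lists of axes. The factors of $I_1$,
of $I_2$ and, if $\eps=-1$, of $J$ each contribute a diagonal matrix $E(\alpha,\beta)$:
\[
\begin{array}{c|c|c|c}
 & \text{entry }(1,1) & \text{entry }(2,2) & (\alpha,\beta)\\ \hline
I_1 & 2 & -2/(1+\gamma^2) & (1,\ 1/5)\\
I_2 & 10/3 & -2/3-2\gamma^2/3 & (5/3,\ -1/3)\\
J & 4 & -\gamma^{-2}/3-3\gamma^2/(1+\gamma^2) & (2,\ -2/15)
\end{array}
\]
Also $2e_1\otimes e_1-\frac23\Id=E(2/3,0)$.

The group $G$ is transitive on its mirrors, so there are $g_j\in G$ with $g_je_1=\pm\nu_j$.
It also permutes the factors of $Q$ up to sign. Hence \eqref{matrix} shows that the trace-free
matrix $Y=A-\frac13\Id$ solves
\begin{equation}\label{ico}
Y+R_jYR_j=g_jEg_j^{-1},\qquad j=1,2,3,
\end{equation}
where $E=E(\alpha,\beta)$ and
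\begin{equation}\label{ab}
\alpha,\beta\in\mathbb Q,\qquad \alpha>0,\qquad |\beta|\le\alpha/5 .
\end{equation}

Let $\mathcal S$ be the five-dimensional space of real trace-free symmetric matrices. As
coordinates of $X\in\mathcal S$ take the six numbers $b\cdot Xb$, where $b$ runs over unit vectors
along the fivefold axes. Their sum is zero, since $\sum b\otimes b=2\,\Id$. If they all vanish,
then $X_{23}=0$ and $X_{22}=-\gamma^2X_{33}$, and likewise after cyclic permutation, so $X=0$.
Thus $\mathcal S$ is identified with the hyperplane of $\R^6$ on which the coordinates sum to
zero. Conjugation by an element of $G$ permutes these coordinates. The diagonal matrices are
those fixed by the three coordinate reflections, which belong to $G$.

Let $\mathcal E$ be the space of diagonal $E\in\mathcal S$ for which \eqref{ico} has a solution
$Y\in\mathcal S$. In our coordinates it is a projection of the solution space of a linear system
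with integer coefficients. So $\mathcal E$ is spanned by vectors with rational coordinates.

Now $\mathcal E$ contains $E(\alpha,\beta)$, whose coordinates for the axes $(0,1,\gamma)$ and
$(\gamma,0,1)$ are
\[
-(\alpha+\beta)\qquad\text{and}\qquad\frac{\alpha+\beta}2+\frac{3\alpha-5\beta}{2\sqrt5}.
\]
By \eqref{ab} the first is a non-zero rational number and the second is irrational. So
$E(\alpha,\beta)$ is not a multiple of a rational vector, and $\dim\mathcal E\ge2$. Therefore
$\mathcal E$ contains every trace-free diagonal matrix, in particular
$e_1\otimes e_1-\frac13\Id$. If $Y$ is a corresponding solution of \eqref{ico}, then
$q(x)=x\cdot Yx+\frac16|x|^2$ solves \eqref{quad}. This is impossible.

\medskip
All three groups are excluded. Hence $P=0$, and the key lemma is proved. \hfill$\Box$

\end{document}
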